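# Entanglement-Enhanced Error Exponents on Almost Every Noisy Quantum Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sending one classical bit by means of $n$ transmissions through a noisy quantum channel. Bennett, Fuchs, and Smolin found a channel for which entangling two transmissions lowers the error probability by a modest factor, and they suggested that such channels are typical. We prove that for almost every channel, in all finite dimensions, entangling the transmissions in pairs lowers the error by a factor exponential in $n$. The channel they studied is an exception: for every unital qubit channel, we prove that no entangled encoding has a better error exponent than plain repetition.

## 1 Introduction

When entanglement helps with a task, does the help accumulate as more resources are used? We ask this for the simplest communication task. Alice has one bit, equally likely to be 0 or 1, and may use a noisy channel $n$ times. She may prepare any joint state of the inputs, and Bob may make any joint measurement on the outputs. They have no feedback and share no prior entanglement.

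Bennett, Fuchs, and Smolin [1] treated $n=2$. Their example was the two-Pauli channel
$$\Phi_x(\rho)=x\rho+\tfrac12(1-x)(\sigma_1\rho\sigma_1+\sigma_2\rho\sigma_2).$$
For $1/3<x<1$ they gave entangled inputs that beat product inputs, by a factor tending to $7/8$ at low noise. Their numerical work suggested that most channels show some advantage. For large $n$ the error decays exponentially, so the natural question is whether entanglement changes the exponent.

It is known that it can for specially constructed channels of higher dimension, where entangled inputs even give zero error although product inputs do not [2]. Several neighboring quantities are also known to be superadditive for particular channels. These include the Holevo information [3], the relative entropy of two channels [4], and the Petz–Rényi information that governs entanglement-assisted random coding [5]. On the other hand, entangled inputs do not raise the classical capacity of unital qubit channels [6], of entanglement-breaking channels [7], or of any qubit channel [8]. To our knowledge, the one-bit exponent has not been settled for typical channels, or for the two-Pauli channel itself.

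This paper answers the question in both cases. Section 2 states the results precisely, and Section 3 deals with unentangled inputs. Section 4 shows that entangled pairs improve the exponent of almost every channel, and gives explicit examples. Section 5 finds the exact exponent of every unital qubit channel. Section 6 discusses what remains open, and the Appendix proves two lemmas used in Section 5.

## 2 Preliminaries on Many Transmissions

Let $\Phi$ be a channel with input dimension $d$ and output dimension $d'$. If Alice's codewords are $R_0$ and $R_1$, Bob's best measurement errs with probability
$$P_e=\tfrac12-\tfrac14\,{\rm tr}\,\big|\Phi^{\otimes n}(R_0-R_1)\big| .$$
Let $P_n$ be the minimum of $P_e$ over all codewords, and $P_n^{\rm sep}$ the minimum over fully separable codewords.

For states $\rho_0,\rho_1$ and $0\le s\le1$, put $Q_s(\rho_0,\rho_1)={\rm tr}\,\rho_0^s\rho_1^{1-s}$. We use three standard facts. First, $Q_s$ is jointly concave [9]. The other two bound the error in distinguishing $\rho_0$ from $\rho_1$ [10, 11]:
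$$\tfrac14\sum_{i,j}\min(r_i,r'_j)\,|\langle e_i|e'_j\rangle|^2\;\le\;P_e\;\le\;\tfrac12\,Q_s(\rho_0,\rho_1). \tag{1}$$
Here $r_i,e_i$ and $r'_j,e'_j$ are the eigenvalues and eigenvectors of $\rho_0$ and $\rho_1$. Define
$$C(\Phi)=-\log\min_{s,\omega_0,\omega_1}Q_s\big(\Phi(\omega_0),\Phi(\omega_1)\big), \tag{2}$$
with natural logarithms throughout. By concavity, the inputs in (2) may be taken pure. Clearly $C(\Phi^{\otimes2})\ge2C(\Phi)$.

The channels of given dimensions form a convex body in the real affine space $\mathcal A$ of maps that preserve trace and Hermiticity. "Almost every" refers to Lebesgue measure on $\mathcal A$. Call a channel *strictly positive* if all its outputs are positive definite. Every interior point of the body is strictly positive, so almost every channel is.

**Theorem 1.** *For all $d,d'\ge2$, almost every channel satisfies $C(\Phi^{\otimes2})>2C(\Phi)$. For such a channel, there is a $c>0$ with*
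$$P_n\le e^{-cn}P_n^{\rm sep}$$
*for all large $n$. Entangling the transmissions in pairs suffices for this.*

A unital qubit channel is, up to unitaries at input and output, a Pauli channel $\rho\mapsto\sum_{k=0}^3p_k\sigma_k\rho\sigma_k$. It acts linearly on Bloch vectors. Let $\lambda$ be the largest singular value of this action, and put
$$p=\tfrac12(1-\lambda),\qquad \mu=\sqrt{1-\lambda^2}=2\sqrt{p(1-p)} .$$
The cases $\lambda=0$ and $\lambda=1$ are trivial.

**Theorem 2.** *Let $\Phi$ be a unital qubit channel with $0<\lambda<1$. There is a constant $K$, depending only on $\lambda$, such that for all large $n$,*
$$\mu^n e^{-Kn/\sqrt{\log n}}\;\le\;P_n\;\le\;P_n^{\rm sep}\;\le\;\tfrac12\mu^n .$$
*If all four $p_k$ are at least $q>0$, then also $P_n\ge\frac18\mu^nq^{\sqrt n}$ for every $n$.*

In particular, the two-Pauli channel with $1/3\le x<1$ has the exact exponent $-\frac12\log(1-x^2)$.

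## 3 Product Transmissions

We first fix the benchmark. The following is the classical two-codeword argument [12], transferred to quantum states by (1) as in [13].

Let $\Phi$ be strictly positive. By convexity of the trace norm, $P_n^{\rm sep}$ is attained on product codewords. For these, the weights $u=r_i|\langle e_i|e_j'\rangle|^2$ and $u'=r'_j|\langle e_i|e_j'\rangle|^2$ in (1) are product distributions. Thus $\log(u/u')$ is a sum of $n$ terms, each bounded in modulus by some $b=b(\Phi)$.

The function $Z(s)=\sum u^su'^{\,1-s}$ is at least $e^{-nC(\Phi)}$, and it equals 1 at $s=0,1$. Choose $s\in(0,1)$ with $Z'(s)=0$. Under the product distribution $u^su'^{\,1-s}/Z(s)$, the variable $\log(u/u')$ has mean zero and variance at most $nb^2$. Since $\min(u,u')\ge u^su'^{\,1-s}e^{-|\log(u/u')|}$, Chebyshev's inequality and (1) give
$$\tfrac3{16}\,e^{-nC(\Phi)-2b\sqrt n}\;\le\;P_n^{\rm sep}\;\le\;\tfrac12\,e^{-nC(\Phi)} . \tag{3}$$
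Repeating an optimal two-use code gives $P_n\le\frac12e^{-\lfloor n/2\rfloor C(\Phi^{\otimes2})}$. So the first assertion of Theorem 1 implies the rest.

For a unital qubit channel we can be exact. Antipodal inputs along the best axis produce a binary symmetric channel with flip probability $p$. Any other two outputs have Bloch vectors $\vec b_0,\vec b_1$ of length at most $\lambda$. They can be obtained from that binary channel by preparing the state with Bloch vector
$$\frac{(1+\lambda)\vec b_j-(1-\lambda)\vec b_{1-j}}{2\lambda}$$
upon receiving $j$. This vector has length at most 1, so the state exists. Hence $P_n^{\rm sep}$ is exactly the error of repetition with majority vote, which is at most $\frac12\mu^n$.

## 4 Entangled Pairs

Let $\Phi$ be strictly positive and not constant. Let pure inputs $\psi,\varphi$ be optimal in (2), with outputs $\rho_0\ne\rho_1$. We write $\hat\psi=|\psi\rangle\langle\psi|$.

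For any two distinct positive definite states, $Q_s$ has positive second derivative in $s$ and equals 1 at $s=0,1$. Its minimizer $s\in(0,1)$ is therefore a smooth function of $(\rho_0,\rho_1)$. From now on $s$ denotes this minimizer and $Q$ the minimum.

Work in an eigenbasis of $\rho_0$, with eigenvalues $r_i$. Put $B=\rho_1^{1-s}$ and $w_{ij}=\log(r_i/r_j)$, and define
$$\kappa(w)=\frac{\sinh(sw/2)}{\sinh(w/2)},\qquad z_{ij}(Y)=(r_ir_j)^{(s-1)/2}\,Y_{ij}B_{ji},$$
with $\kappa(0)=s$. The function $\kappa$ is even. It is also strictly log-concave, since for $w\neq0$
$$4(\log\kappa)''=\frac1{\sinh^2(w/2)}-\frac{s^2}{\sinh^2(sw/2)}<0 .$$
So $\kappa$ decreases strictly for $w\ge0$, and $s\,\kappa(2w)<\kappa(w)^2$ for $w\ne0$.

Let $\Gamma_0$ and $\Gamma_1$ be the traceless Hermitian gradients of $Q_s$ in its two arguments. The divided difference of the function $r^s$ at $r_i,r_j$ is $(r_ir_j)^{(s-1)/2}\kappa(w_{ij})$. Thus, for traceless $Y$,
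$$ {\rm tr}\,\Gamma_0Y=\sum_{i,j}\kappa(w_{ij})\,z_{ij}(Y). \tag{4}$$
This formula and its counterpart for $\Gamma_1$ give
$$[\rho_0,\Gamma_0]=[\rho_0^s,\rho_1^{1-s}]=-[\rho_1,\Gamma_1]. \tag{5}$$
Concavity gives ${\rm tr}\,\Gamma_0(\rho_1-\rho_0)\ge1-Q>0$. So $\Gamma_0\ne0$, and likewise $\Gamma_1\neq0$.

Optimality requires
$$ {\rm tr}\,\Gamma_0\Phi(|v\rangle\langle\psi|)=0\ \ (v\perp\psi),\qquad {\rm tr}\,\Gamma_1\Phi(|v\rangle\langle\varphi|)=0\ \ (v\perp\varphi). \tag{6}$$
If $\Gamma_0$ and $\Gamma_1$ are parallel, then (6) makes both $\psi$ and $\varphi$ eigenvectors of $\Phi^*(\Gamma_0)$. Their eigenvalues ${\rm tr}\,\Gamma_0\rho_0$ and ${\rm tr}\,\Gamma_0\rho_1$ differ, so in that case $\psi\perp\varphi$.

### A first-order gain

Now use the channel twice. Keep the codeword $|\varphi\rangle|\varphi\rangle$, and take the other proportional to
$$|\psi\rangle|\psi\rangle+\delta\,|v\rangle|v\rangle,\qquad v\perp\psi .$$
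With $Y=\Phi(|v\rangle\langle\psi|)$, its output is $\rho_0\otimes\rho_0+(\delta\,Y\otimes Y+{\rm h.c.})+O(|\delta|^2)$. Applying (4) to the doubled system, we find that $Q_s$ becomes
$$Q^2+2\,{\rm Re}\big(\delta\,G(Y)\big)+O(|\delta|^2),$$
where
$$G(Y)=\sum_{i,j,k,l}\kappa(w_{ij}+w_{kl})\,z_{ij}(Y)\,z_{kl}(Y). \tag{7}$$
The phase of $\delta$ is free. Therefore
$$G\big(\Phi(|v\rangle\langle\psi|)\big)\ne0\ \text{ for some } v\perp\psi\quad\Longrightarrow\quad C(\Phi^{\otimes2})>2C(\Phi). \tag{8}$$
If $\kappa(w+w')$ were proportional to $\kappa(w)\kappa(w')$, then (6) would force $G=0$. The gain comes from the failure of this factorization.

To exploit it, consider
$$H=i[\rho_0^s,\rho_1^{1-s}] .$$
This matrix is Hermitian and traceless, and by (5) it is orthogonal to both $\Gamma_0$ and $\Gamma_1$. We have $z_{ij}(H)=ic_{ij}$, where
$$c_{ij}=(r_ir_j)^{(s-1)/2}(r_i^s-r_j^s)|B_{ij}|^2=-c_{ji}.$$
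Consequently, whenever $\rho_0$ and $\rho_1$ do not commute,
$$G(H)=2\sum_{r_i>r_j}\ \sum_{r_k>r_l}\big[\kappa(w_{ij}-w_{kl})-\kappa(w_{ij}+w_{kl})\big]c_{ij}c_{kl}\;>\;0 . \tag{9}$$

### Proof of Theorem 1

We do not know the optimal inputs of a general channel. Instead, we prescribe the data $(\hat\psi,\hat\varphi,\rho_0,\rho_1)$ and consider all maps that are stationary for those data. Here $\hat\psi\ne\hat\varphi$ are pure states, and $\rho_0\ne\rho_1$ are positive definite states. Note that $s,\Gamma_0,\Gamma_1,G$ and $H$ depend only on $\rho_0$ and $\rho_1$.

Put $N=d'^2-1$. Let $\mathcal T_\psi$ be the real space of matrices $|v\rangle\langle\psi|+|\psi\rangle\langle v|$ with $v\perp\psi$. It has dimension $2d-2$. We form two families of pairs (data, $\Phi$) with $\Phi\in\mathcal A$. In both we require $\Phi(\hat\psi)=\rho_0$ and $\Phi(\hat\varphi)=\rho_1$.

* **Family I.** The data have $\Gamma_0,\Gamma_1$ linearly independent, which is an open condition. We require ${\rm tr}\,\Gamma_0\Phi(X)=0$ on $\mathcal T_\psi$, and ${\rm tr}\,\Gamma_1\Phi(X)=0$ on $\mathcal T_\varphi$. The number of parameters and the number of conditions both equal $2N+4d-4$.

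* **Family II.** The data have $\psi\perp\varphi$. We require ${\rm tr}\,\Gamma_0\Phi(X)=0$ on $\mathcal T_\psi+\mathcal T_\varphi$. Now $\mathcal T_\psi\cap\mathcal T_\varphi$ has dimension 2, so both numbers equal $2N+4d-6$.

By (6) and the remark after it, every strictly positive nonconstant channel, paired with its optimal data, lies in one of the families.

The conditions on $\Phi$ are affine, and we claim that their linear parts are independent. A dependence in Family I would read
$$\hat\psi\otimes K_0+\hat\varphi\otimes K_1+X_0\otimes\Gamma_0+X_1\otimes\Gamma_1=0,$$
with $K_j$ traceless, $X_0\in\mathcal T_\psi$ and $X_1\in\mathcal T_\varphi$. Since the $\Gamma_j$ are independent, it follows that $X_0=\alpha\hat\psi+\beta\hat\varphi$ for some real $\alpha,\beta$. Compressing to $\psi^\perp$ gives $\beta=0$, and taking the expectation in $\psi$ then gives $\alpha=0$. Likewise $X_1=0$, and hence $K_0=K_1=0$. In Family II the claim holds because $\mathcal T_\psi+\mathcal T_\varphi$ is orthogonal to $\hat\psi$ and $\hat\varphi$, and $\Gamma_0\ne0$.

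Each family is therefore a smooth bundle of affine spaces over its data, and *its total dimension equals* $\dim\mathcal A$.

Call a point of either family *bad* if $G(\Phi(|v\rangle\langle\psi|))=0$ for all $v\perp\psi$. The form $G$ is a gradient of $Q_s$ evaluated on $Y\otimes Y$, so it depends continuously on the data. Thus the bad set is closed. We show that it has measure zero.

Data with commuting $\rho_0,\rho_1$ form a null set, so fix noncommuting data. Choose phases so that $\varphi=\cos\theta\,\psi+\sin\theta\,v$, with $v\perp\psi$ a unit vector. Set
$$X=i\big(|v\rangle\langle\psi|-|\psi\rangle\langle v|\big),\qquad \Phi_\epsilon(\,\cdot\,)=\Phi(\,\cdot\,)+\epsilon\,{\rm tr}(X\,\cdot\,)\,H .$$
The matrix $X$ has zero expectation in $\psi$ and in $\varphi$, and $H$ is orthogonal to $I$, $\Gamma_0$ and $\Gamma_1$. So if $\Phi$ lies in the fiber over these data, then $\Phi_\epsilon$ does too, for every real $\epsilon$. Moreover,
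$$G\big(\Phi_\epsilon(|v\rangle\langle\psi|)\big)=G\big(\Phi(|v\rangle\langle\psi|)-i\epsilon H\big).$$
This is a quadratic polynomial in $\epsilon$, whose leading coefficient $-G(H)$ is nonzero by (9). Each such line thus contains at most two bad points. By Fubini's theorem, the bad set is null in each fiber over noncommuting data, and hence in the whole family.

Finally, forgetting the data is a smooth map from each family to $\mathcal A$. A smooth map between manifolds of equal dimension carries null sets to null sets. By (8), every strictly positive nonconstant channel with $C(\Phi^{\otimes2})=2C(\Phi)$ is the image of a bad point. The constant channels also form a null set. This proves Theorem 1. ∎

### Explicit channels

Consider a strictly positive qubit channel that acts on Bloch vectors by
$$(a_1,a_2,a_3)\mapsto(\lambda a_1,\ \lambda a_2,\ \nu a_3+t),\qquad \lambda>0,\quad|\nu|\le\lambda,\quad t\ne0 .$$
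*If the two poles of the Bloch sphere are not an optimal pair in (2), then $C(\Phi^{\otimes2})>2C(\Phi)$.*

To see this, note that for fixed output Bloch lengths, $Q_s$ is nondecreasing in the inner product of the two Bloch vectors. Rotating each input about the third axis, we may therefore take the optimal $\psi,\varphi$ to be real.

Suppose the outputs commute. Then $\Gamma_0$ and $\Gamma_1$ are parallel, so $\psi\perp\varphi$. The output Bloch vectors are then collinear with the origin and sum to $(0,0,2t)$. This forces the inputs to be the poles, contrary to assumption.

So the outputs do not commute. In a real eigenbasis of $\rho_0$, we have $w=w_{12}\ne0$, and $B_{12}$ is real and nonzero. For a real unit vector $v\perp\psi$,
$$Y=\tfrac12(M\pm i\lambda\sigma_2),$$
where $M$ is real symmetric with norm at most $\lambda$. Hence $Y_{12}$ and $Y_{21}$ are $\frac12(M_{12}\pm\lambda)$, in some order. It follows that $z_{12}$ and $z_{21}$ are real, not both zero, and satisfy $z_{12}z_{21}\le0$. Using (4) and (6) to eliminate $z_{11}+z_{22}$ from (7), we obtain
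$$G(Y)=\Big[\kappa(2w)-\frac{\kappa(w)^2}{s}\Big](z_{12}^2+z_{21}^2)+2\Big[s-\frac{\kappa(w)^2}{s}\Big]z_{12}z_{21}\;<\;0,$$
since the first bracket is negative and the second is positive. Now (8) applies.

For example, let the two-Pauli channel occasionally reset its qubit:
$$\rho\mapsto(1-\epsilon)\,\Phi_x(\rho)+\epsilon\,|{\uparrow}\rangle\langle{\uparrow}|,\qquad \tfrac13<x<1 .$$
Here $\lambda=(1-\epsilon)x$, $\nu=(1-\epsilon)(2x-1)$ and $t=\epsilon$. At $\epsilon=0$ the poles give $Q=\sqrt{1-(2x-1)^2}$, while the equator gives the smaller value $\sqrt{1-x^2}$. By continuity, every sufficiently small $\epsilon>0$ yields an exponential advantage. At $x=1/2$ the poles have identical outputs, so every $0<\epsilon<1$ does.

## 5 The Two-Pauli Channel and Other Unital Channels

We now turn to unital qubit channels. For these the optimal outputs commute, and the mechanism above is absent.

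The advantage found in [1] does survive for every even $n=2k+2$. Alice repeats the bit on $2k$ transmissions and uses an optimal two-use code on the last two. Bob takes the majority of the first $2k$ results and consults the pair only in case of a tie. A tie has probability $t_k=\binom{2k}{k}p^k(1-p)^k$.

If ties are instead broken by one ordinary transmission, the error is that of majority vote, namely $P_n^{\rm sep}$. Therefore $P_n\le P_n^{\rm sep}-t_k(p-P_2)$. A geometric series bounds the probability of more than $k$ flips by $t_kp/\lambda$, so $P_n^{\rm sep}\le t_kp\,(1+1/\lambda)$. Thus
$$\frac{P_n}{P_n^{\rm sep}}\le1-\frac{\lambda}{1+\lambda}\Big(1-\frac{P_2}{p}\Big)\qquad(n\text{ even}). \tag{10}$$
For the two-Pauli channel with $1/3<x<1$, we have $P_2<p$ by [1]. So repetition is not optimal at any even length, and Theorem 2 cannot come from an exact reduction to product inputs.

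For operators on $m$ qubits, let $\tau$ be the normalized trace, and let $\|X\|_r=(\tau|X|^r)^{1/r}$. Define
$$\ell(A)=\tau(\log A),\qquad E_iA=\tfrac14\sum_{k=0}^3\sigma_k^{(i)}A\,\sigma_k^{(i)},\qquad D_iA=A-E_iA .$$
The map $E_i$ is the orthogonal projection onto operators that act trivially on qubit $i$. For $A\ge0$ we have $A\le4E_iA$.

For Hermitian $F$, let $W_j$ be the squared 2-norm of the part of $F$ made of Pauli strings of weight $j$. The variance of the eigenvalues of $F$ is then
$$ {\rm Var}\,F=\sum_{j\ge1}W_j\le\sum_jjW_j=\sum_i\|D_iF\|_2^2 . \tag{11}$$

One of Bob's two measurement operators has normalized trace at least $1/2$. It therefore suffices to bound
$$ {\rm tr}\,T\,\Phi^{\otimes n}(\omega)\qquad\text{for}\quad 0\le T\le I,\quad\tau(T)\ge\tfrac12, \tag{12}$$
from below, uniformly in the state $\omega$. Indeed, $P_n$ is at least half of any such bound.

### The determinant of an output

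**Lemma 1.** *Every state $\omega$ of $m$ qubits satisfies $\ell(\Phi^{\otimes m}(\omega))\ge m\log(\mu/2)$. Consequently, for $A>0$,*
$$ {\rm tr}\,A\,\Phi^{\otimes m}(\omega)\ge\mu^me^{\ell(A)} . \tag{13}$$

*Proof.* We use King's decomposition [6, Lemma 4]. Let $\Psi_\lambda$ multiply the off-diagonal entries of a $2\times2$ matrix by $\lambda$. King's lemma says that, given any qubit state $\omega_1$, the channel $\Phi$ is a convex combination of channels $V\,\Psi_\lambda(U\cdot U^\dagger)\,V^\dagger$, with $U,V$ unitary and both diagonal entries of $U\omega_1U^\dagger$ equal to $1/2$.

Take $\omega_1$ to be the first marginal of $\omega$, and use induction on $m$, the case $m=0$ being trivial. Since $\ell$ is concave and unitarily invariant, it suffices to treat one term of the combination. That term is unitarily equivalent to
$$\begin{pmatrix}S_{00}&\lambda S_{01}\\ \lambda S_{10}&S_{11}\end{pmatrix},$$
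where $(S_{ab})\ge0$, and $2S_{00}$ and $2S_{11}$ are output states of $\Phi^{\otimes(m-1)}$. Its Schur complement is
$$S_{11}-\lambda^2S_{10}S_{00}^{-1}S_{01}\ge\mu^2S_{11}.$$
So its value of $\ell$ is at least $\log\mu+\frac12[\ell(S_{00})+\ell(S_{11})]$, which is at least $m\log(\mu/2)$ by induction.

For (13), apply the arithmetic–geometric mean inequality to the eigenvalues of $A^{1/2}\Phi^{\otimes m}(\omega)A^{1/2}$. ∎

Lemma 1 does not yet bound (12), because $T$ may be singular. Put another way, the lemma controls the mean of the output's log-eigenvalues, whereas we need their median.

When all $p_k\ge q>0$, the gap is easily closed by concentration of the spectrum, in the spirit of [14]. The output $\rho=\Phi^{\otimes n}(\omega)$ then satisfies
$$4q\,E_i\rho\le\rho\le4E_i\rho .$$
By operator monotonicity, $\log\rho-\log E_i\rho$ has its spectrum in an interval of length $\log(1/q)$. Hence $\|D_i\log\rho\|_2\le\frac12\log(1/q)$.

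By (11), Lemma 1 and Chebyshev's inequality, at least three quarters of the eigenvalues of $\rho$ are at least $(\mu/2)^nq^{\sqrt n}$. Their spectral projector $\Pi$ has $\tau(T\Pi)\ge1/4$. So (12) is at least $\frac14\mu^nq^{\sqrt n}$, which proves the last assertion of Theorem 2.

### Giving up a few transmissions

The two-Pauli channel has $q=0$, so this argument misses it. The remedy is to give up $o(n)$ transmissions, chosen so that what remains of $T$ has very few small eigenvalues. The idea is modeled on the coalition argument of Kahn, Kalai, and Linial [15]. We need two more lemmas, which are proved in the Appendix. For a unit vector $a$ of qubit $i$, write $A_a=\langle a|A|a\rangle$, an operator on the remaining qubits.

**Lemma 2.** *Let $\omega$ be a state of $m\ge2$ qubits, let $i$ be one of the qubits, and let $T\ge0$ and $A>0$. There are a unit vector $a$ of qubit $i$ and a state $\omega'$ of the other qubits such that*
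$$ {\rm tr}\,T\,\Phi^{\otimes m}(\omega)\ge\tfrac p4\,{\rm tr}\,T_a\,\Phi^{\otimes(m-1)}(\omega')$$
*and*
$$\ell(A_a)-\ell(A)\ge\tfrac13\big[\ell(E_iA)-\ell(A)-2\big].$$

**Lemma 3.** *Let $F$ be Hermitian on $m$ qubits, with $\|D_iF\|_1\le14$ and $\|D_iF\|_\infty\le L$ for all $i$, where $L\ge2$. Then ${\rm Var}\,F=O(mL/\log L)$, with an absolute constant.*

*Proof of Theorem 2.* Start from (12), with $n$ large. Put
$$L=n/\sqrt{\log n},\qquad A=I+(e^L-1)T .$$
Then $0\le\log A\le L$. Concavity of the logarithm gives $\log A\ge LT$, so $\ell(A)\ge L/2$.

Suppose some qubit $i$ has $\ell(E_iA)-\ell(A)>5$. Apply Lemma 2, and replace $(T,A,\omega)$ by $(T_a,A_a,\omega')$. The relations $0\le T\le I$ and $A=I+(e^L-1)T$ are preserved. The step costs a factor $p/4$ and raises $\ell(A)$ by more than 1. Repeat for as long as possible. Since $\ell(A)\le L$ throughout, there are at most $L/2$ steps.

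We are left with $m\le n$ qubits, on which $\ell(A)\ge L/2$ and $\ell(E_iA)-\ell(A)\le5$ for every $i$. Put $F=\log A$. The operator
$$J_i=\log(4E_iA)-F$$
is positive, and $\tau(J_i)\le5+\log4<7$. Since $D_iF=-D_iJ_i$, we get $\|D_iF\|_1\le14$. Also $\|D_iF\|_\infty\le L$, because both $F$ and $E_iF$ lie between 0 and $L$.

Let $\delta$ be the fraction of eigenvalues of $F$ below $L/4$. By Lemma 3 and Chebyshev's inequality,
$$\delta=O\Big(\frac{n}{L\log L}\Big)=O\big(1/\sqrt{\log n}\big).$$
On the remaining eigenvectors, $T$ has eigenvalues at least $(e^{L/4}-1)/(e^L-1)\ge e^{-L}$.

Now apply (13) to $T+\varepsilon I$, with $\varepsilon=(\mu/e)^n$. This gives
$$ {\rm tr}\,T\,\Phi^{\otimes m}(\omega)+\varepsilon\;\ge\;\mu^ne^{-L}\varepsilon^\delta\;=\;\mu^ne^{-O(n/\sqrt{\log n})}.$$
For large $n$ the right side exceeds $2\varepsilon$, so the $\varepsilon$ on the left costs at most a factor of 2. The discarded qubits cost at most a further factor $(p/4)^{L/2}$. Hence the original quantity (12) is at least $\mu^ne^{-O(n/\sqrt{\log n})}$, with constants depending only on $\lambda$. The upper bounds were obtained in Section 3. ∎

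## 6 Discussion

The suggestion in [1] that most channels benefit from entangled transmissions is thus correct in a strong form, once many transmissions are allowed. Almost every channel benefits exponentially. This includes almost every qubit channel. It also includes almost every entanglement-breaking channel, since these have positive measure. For both classes, entangled inputs do nothing for the capacity [7, 8].

The two-Pauli channel lies in the exceptional set. Its advantage persists at every even length, by (10), but it is never exponential. Indeed, Theorem 2 and (1) imply $C(\Phi^{\otimes m})=mC(\Phi)$ for every $m$ and every unital qubit channel. Yet an arbitrarily small reset probability makes the advantage exponential.

Two questions remain. First, the true ratio $P_n/P_n^{\rm sep}$ of the two-Pauli channel lies somewhere between the constant in (10) and $e^{-O(n/\sqrt{\log n})}$. Is it bounded away from zero?

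Second, Theorem 1 neither gives the size of the gain nor identifies the best exponent. Do larger entangled blocks keep improving it? More precisely, does almost every channel satisfy
$$\frac1mC(\Phi^{\otimes m})<\sup_k\frac1kC(\Phi^{\otimes k})$$
for every $m$? Theorem 1 is the case $m=1$.

## 7 Appendix: Why Do a Few Transmissions Suffice?

*Proof of Lemma 2.* Unitaries at the input and output can be absorbed into $\omega$ and $a$, so let $\Phi$ be a Pauli channel. Its Bloch singular values are the numbers $|1-2(p_j+p_k)|$ with $j\ne k$. So $p$ is the sum of the two smallest $p_k$, and three of the $p_k$ are at least $p/2$. After composing with a Pauli unitary, we may assume that these are $p_0,p_1,p_3$. Then $\Phi-\frac p2\Theta$ is completely positive, where
$$\Theta(X)=X+\sigma_1X\sigma_1+\sigma_3X\sigma_3=\sum_a\langle\bar a|X|\bar a\rangle\,|a\rangle\langle a| .$$
The sum runs over the six Pauli eigenstates, and the bar denotes complex conjugation. Both expressions equal $({\rm tr}X)I+X^{\mathsf T}$.

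In each of the three Pauli eigenbases, choose a vector $a_j$ with ${\rm tr}\langle\bar a_j|\omega|\bar a_j\rangle\ge1/2$. The first inequality of the lemma holds for each of $a_1,a_2,a_3$, with $\omega'$ the normalized conditional state. Write $A_j=A_{a_j}$. The second inequality will hold for at least one $j$ once we show
$$\ell(A_1)+\ell(A_2)+\ell(A_3)\ge2\ell(A)+\ell(E_iA)-2 . \tag{14}$$
This is a determinant analogue of a rank inequality of Marsaglia and Styan [16].

Any two of the $a_j$ have squared overlap $1/2$, so the matrix having them as columns has determinant of modulus $2^{-1/2}$. By Cramer's rule, we may choose phases so that $a_3=a_1+a_2$.

Write the quadratic form of $A$ as a $2\times2$ block matrix in the nonorthogonal basis $(a_3,a_1)$. Let $\Sigma$ be the Schur complement of the block $A_3$. Taking determinants gives
$$2\ell(A)-\log2=\ell(A_3)+\ell(\Sigma). \tag{15}$$
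The value $\langle y|\Sigma|y\rangle$ is the minimum over $z$ of the form $A$ on the vector
$$a_1\otimes y+a_3\otimes z=a_1\otimes(y+z)+a_2\otimes z .$$
Therefore
$$\langle y|\Sigma|y\rangle\le2\min_z\big[\langle y+z|A_1|y+z\rangle+\langle z|A_2|z\rangle\big]=2\,\langle y|(A_1^{-1}+A_2^{-1})^{-1}|y\rangle .$$
It follows that
$$\ell(\Sigma)\le\log2+\ell(A_1)+\ell(A_2)-\ell(A_1+A_2). \tag{16}$$
Finally, $|a_1\rangle\langle a_1|+|a_2\rangle\langle a_2|\ge(1-2^{-1/2})I$, so
$$\ell(A_1+A_2)\ge\ell(E_iA)+\log(2-\sqrt2).$$
Combining this with (15) and (16) gives (14), because $4/(2-\sqrt2)<e^2$. ∎

*Proof of Lemma 3.* This is Talagrand's argument [17], whose quantum versions appear in [18, 19]. We include it for completeness.

Let $\mathcal N$ multiply each Pauli string of weight $j$ by $3^{-j/2}$. Hypercontractivity of the depolarizing channel [18; 20, Corollary 2] states that $\|\mathcal NX\|_2\le\|X\|_{4/3}$. Hölder's inequality then gives
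$$\sum_jjW_j=\sum_i\|D_iF\|_2^2\le14\,mL$$
and
$$\sum_jj\,3^{-j}W_j\le\sum_i\|D_iF\|_{4/3}^2\le14^{3/2}\,mL^{1/2}.$$
Use the first bound for $j>k$ and the second for $1\le j\le k$. We obtain
$$ {\rm Var}\,F\le\frac{14\,mL}{k}+3^k\,14^{3/2}\,mL^{1/2}$$
for every real $k>0$. The choice $3^k=L^{1/4}$ proves the lemma. ∎
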